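# Bias, coverage, and contraction of Gaussian process posteriors conditioned on monotonicity or convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-sample behavior of Gaussian process regression conditioned on monotonicity or convexity when the true curve may lie on the boundary of the constraint. For Matérn priors of smoothness $\nu$, the rescaled posterior error converges to a deterministic profile, supported where the constrained derivative of the true curve vanishes. Under monotonicity this profile is the quantile function of the $\mathrm{Beta}(\nu,\nu)$ law, and under convexity it comes from a singular clamped beam equation. The bias exceeds the posterior spread by a power of the sample size, so coverage tends to zero. The loss of coverage extends to every log-concave prior on monotone or convex curves that contracts at nearly the minimax rate, whatever its kernel, basis, or rank. Optimal rates, in contrast, are attainable. A conditioned squared exponential process with a random length scale is adaptively minimax, up to logarithms, for the response and its derivatives over the whole constrained class.

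## 1 Introduction

A shape restriction has the most influence where the data alone cannot confirm it. A cumulative absorption curve is constant over ranges that contain no absorber, and a dose-response curve is constant below a threshold. In such regions an ordinary Gaussian process (GP) posterior gives substantial probability to decreasing curves, and conditioning on monotonicity changes the inference. We ask whether the resulting posterior is accurate and whether its uncertainty can be trusted.

Jensen (2026) shows how to condition a Laplacian eigenfunction expansion on a shape event over a whole interval. For fixed data, these finite posteriors converge to the conditioned underlying GP. That work identifies the law being computed. The present paper compares this law with the true curve as observations accumulate.

The simplest case shows the mechanism. Suppose the true curve is constant on $[0,1]$ and the prior is Matérn $3/2$. The derivative of a draw is locally Brownian, so keeping it nonnegative is much less costly at a positive level than near zero. The constraint therefore pushes the slope upward, and the likelihood resists. We prove that the balance is deterministic. At each $x\in(0,1)$, a posterior draw satisfies

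$$
f(x)-f_0(x)=(\tau\sigma)^{1/2}n^{-1/4}\Big\{c_*\big(G^{-1}(x)-\tfrac12\big)+o_P(1)\Big\}.
$$

Here $G$ is the semicircle distribution function on $[0,1]$, $\tau$ is the prior amplitude, $\sigma$ is the noise level, and $c_*=2.46\ldots$ is explicit in the first zero of the Airy function. The posterior standard deviation is only $O(n^{-3/8})$.

### 1.1 Related work and contributions

Conditioned GP regression was developed by Da Veiga and Marrel (2012) and Maatouk and Bay (2017), among others. Bias on flat regions under truncated normal priors was observed by Neelon and Dunson (2004) and Curtis and Ghosh (2011). The closest theory is that of Zhou, Ray, Pati, and Bhattacharya (2020). They prove that marginals of certain banded normal vectors truncated to an orthant move away from zero, and they display posterior bias and poor coverage in simulations. Their theorem does not give the size or shape of the posterior error.

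Liu (2019) studies contraction for GPs with probit-softened constraints under a feasibility condition on the true curve. Rates are also known for projected posteriors (Lin and Dunson, 2014; Chakraborty and Ghosal, 2021) and spike-and-slab priors (Kim and Mak, 2026). These are different laws from a conditioned GP.

| Work | Law studied | Conclusion |
|---|---|---|
| Zhou et al. | Truncated normal vector | Marginal mass leaves the origin |
| Lin–Dunson, Chakraborty–Ghosal | Projected posterior | Contraction rates |
| Jensen | Conditioned spectral expansion | Convergence to the conditioned GP for fixed data |
| This paper | Conditioned GP | Exact bias, loss of coverage, adaptive rates |

*Table 1. Theory for shape-constrained Gaussian models.*

Our first contribution is the exact first-order limit of the conditioned Matérn posterior (Theorem 1). It allows every smoothness for which the constrained derivative exists, any arrangement of flat regions, and data-dependent amplitudes.

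The proof rests on a one-sided small deviation estimate with an exact constant. Existence of such constants by subadditivity goes back to Li and Linde (1998) for symmetric balls, and persistence exponents are studied by Feldheim, Feldheim, and Mukherjee (2021). Our event is not symmetric, and the relevant spectrum vanishes at the origin. We handle this by combining a finite-range decomposition, of the kind discussed by Bauerschmidt (2013), with averaging over translations. The role of the Airy function for Brownian motion above a wall is classical (Ferrari and Spohn, 2005).

Our second contribution is an impossibility result. Within the class of log-concave priors on the cone, near-optimal contraction forces vanishing coverage on flat regions (Theorem 2).

The third contribution shows that conditioning is nevertheless compatible with adaptive optimal estimation (Theorem 3). It carries the theory of van der Vaart and van Zanten (2009) to the boundary of the cone and to derivatives. The argument uses an infinitely smooth counterpart of the shape-preserving splines of DeVore (1977) and Beatson (1981).

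Section 2 sets up the model and the limiting variational problem. Section 3 states the three theorems, and Section 4 discusses their scope. Appendix A contains the proofs.

## 2 Methods

Fix $r\in\{1,2\}$ and let

$$
\mathcal C_r=\{f\in C^r[0,1]: f^{(r)}\ge0\}.
$$

Thus $r=1$ gives nondecreasing curves and $r=2$ gives convex curves. The opposite restrictions follow by changing signs. We observe

$$
Y_i=f_0(x_i)+\varepsilon_i,\qquad x_i=i/n,\quad i=1,\dots,n,
$$

where $f_0\in\mathcal C_r$ and the errors are independent $N(0,\sigma^2)$ with $\sigma$ known.

Write $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$, with inner product $\langle\cdot,\cdot\rangle_n$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and the $L^2$ Sobolev norm $\|\cdot\|_{(s)}$ of order $s$, refer to $[0,1]$. The Hölder space $C^\beta$ requires $\lceil\beta\rceil-1$ derivatives, the last having exponent $\beta-\lceil\beta\rceil+1$. For $\beta>r$, put

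$$
\mathcal F(\beta,B)=\{f\in\mathcal C_r:\|f\|_{C^\beta}\le B\}.
$$

A *flat piece* of $f_0$ is a connected component of positive length of the set $Z=\{f_0^{(r)}=0\}$. The true curve is constant on a flat piece when $r=1$ and linear when $r=2$. We denote the possibly infinite family of flat pieces by $\mathcal J$.

Spectral densities follow the convention $k(u)=(2\pi)^{-1}\int e^{\mathrm i\omega u}S(\omega)\,d\omega$.

**Assumption 1 (Matérn-type prior).** The unconstrained prior is the law of $F=a_0+\tau W$, where $\tau>0$ and $a_0$ is a fixed nondegenerate normal intercept. The process $W$ is an independent centered stationary GP whose spectral density $S$ is continuous, even, and strictly positive, with

$$
|\omega|^{2\nu+1}S(\omega)\to1\quad(|\omega|\to\infty)
$$

for some $\nu>r$.

Every Matérn covariance of smoothness $\nu>r$ has this form. We write $\Pi_\tau(\cdot\mid Y)$ for the posterior given the data and the event $F\in\mathcal C_r$, and we set

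$$
H=\nu-r,\qquad \gamma=\frac r{2H+1}.
$$

### 2.1 The cost of a continuum constraint

The constrained derivative fluctuates by about $h^H$ at scale $h$. The following result gives the exact logarithmic cost of keeping it nonnegative at that height.

**Proposition 1 (One-sided small deviations).** There is a constant $\kappa\in(0,\infty)$, depending only on $H$, such that the following hold under Assumption 1 along any sequence $h\downarrow0$, with $M=\kappa/h$.

(a) If measurable functions $p_h\ge0$ converge uniformly on $[0,1]$ to a continuous $p$, then

$$
\limsup\frac1M\log \mathrm E\Big[\exp\Big(-Mh^{-H}\!\int_0^1p_hW^{(r)}\Big);\,W\in\mathcal C_r\Big]\le-(H+1)\int_0^1p^{1/(H+1)}.
$$

(b) Let $\ell>0$ be continuous on $[0,1]$. If $g_h^{(r)}\ge h^H\ell$ and $\|g_h\|_{(\nu+1/2)}^2=o(M)$, then for every $\epsilon>0$,

$$
\liminf\frac1M\log P\big(W\in\mathcal C_r,\ \|W-g_h\|_\infty\le\epsilon h^H\big)\ge-H\int_0^1\ell^{-1/H}.
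$$

When $H=1/2$, we have $\kappa=4z_1^3/27$, where $-z_1=-2.338\ldots$ is the largest zero of the Airy function.

The two bounds match through the identity

$$
\inf_{\ell>0}\big(p\ell+H\ell^{-1/H}\big)=(H+1)p^{1/(H+1)}.\tag{1}
$$

They suggest that a rescaled error $u$ on a flat piece should minimize $\frac12\int u^2+H\int(u^{(r)})^{-1/H}$. The first term comes from the likelihood and the second from the constraint. It is convenient to define the minimizer through the dual problem.

**Proposition 2 (The limit profile).** The functional

$$
\mathcal D(p)=(H+1)\int_0^1p^{1/(H+1)}-\frac12\int_0^1(p^{(r)})^2
$$

has a unique maximizer $Q$ among nonnegative $p$ with $\|p\|_{(r)}<\infty$ and $p^{(j)}(0)=p^{(j)}(1)=0$ for $j<r$. On $(0,1)$, $Q$ is positive and smooth, and

$$
(-1)^rQ^{(2r)}=Q^{-H/(H+1)}.\tag{2}
$$

The profile $U=(-1)^rQ^{(r)}$ is bounded and satisfies $\int_0^1U^2=\int_0^1Q^{1/(H+1)}$.

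For an interval $J=[a,a+L]$, let $U_J(x)=L^\gamma U((x-a)/L)$ on the interior of $J$, and let $U_J=0$ elsewhere. The profile associated with $f_0$ is

$$
u_0=\sum_{J\in\mathcal J}U_J,\qquad \|u_0\|_2^2=\|U\|_2^2\sum_{J\in\mathcal J}|J|^{1+2\gamma}.
$$

## 3 Bias, coverage, and contraction

### 3.1 The limit of the conditioned Matérn posterior

Define

$$
K=\Big(\frac{n\tau^2}{\sigma^2}\Big)^{1/(2\nu+1)},\qquad
\delta=\tau^{1/(2H+1)}\Big(\frac{\kappa\sigma^2}n\Big)^{H/(2H+1)}.\tag{3}
$$

Here $K$ is the effective number of parameters in ordinary GP regression, whose posterior standard deviation is $O(\sqrt{K/n})$. The scale $\delta$ is a constant multiple of $K^\gamma\sqrt{K/n}$.

**Assumption 2 (True curve and amplitude).** We have $f_0\in\mathcal C_r\cap C^\beta$ for some $r<\beta<\nu+1/2$. The amplitude lies in a compact interval $T_n\subset(0,\infty)$, uniformly on which

$$
n^{1/(2\beta+2\gamma+1)}\ll K\ll n^{1/(2\gamma+1)}.
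$$

Equivalently, $\delta\to0$ and the ordinary smoothing error $K^{-\beta}$ is $o(\delta)$. This holds for every fixed $\tau$ when $f_0\in C^\nu$. It also holds, with polynomial room on both sides, for the choice $K\asymp n^{1/(2\beta+1)}$ that is optimal without the constraint.

**Theorem 1 (Deterministic limit of the posterior error).** Under Assumptions 1 and 2, for every $\epsilon>0$ there is $c>0$ such that, with probability tending to one,

$$
\Pi_\tau\Big(\Big\|\frac{f-f_0}\delta-u_0\Big\|_n>\epsilon\ \Big|\ Y\Big)\le e^{-cn\delta^2}\qquad\text{for all }\tau\in T_n.
$$

The same holds with $\|\cdot\|_n$ replaced by the $C^{r-1}$ norm on any compact interval in the interior of a flat piece.

Because the bound is simultaneous in $\tau$, it applies to any estimate of $\tau$ that falls in $T_n$. For monotonicity, the profile has a closed form.

**Corollary 1 (Beta law under monotonicity).** Let $r=1$, and let $G_\nu$ be the $\mathrm{Beta}(\nu,\nu)$ distribution function. Then

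$$
U(x)=c_\nu\Big(G_\nu^{-1}(x)-\frac12\Big),\qquad c_\nu=\Big(\frac{(2\nu)^{\nu-1}\,\Gamma(2\nu)}{\Gamma(\nu)^2}\Big)^{1/(2\nu-1)}.
$$

The posterior thus lies below the truth on the left half of a flat piece and above it on the right half. The limiting spurious rise across the piece is $c_\nu|J|^\gamma\delta$.

**Corollary 2 (Exact error and vanishing coverage).** Under Assumptions 1 and 2, let $\tau\in T_n$ be possibly data-dependent, and let $\hat f$ be the posterior mean. Fix a credible level in $(0,1)$.

1. We have $\|\hat f-f_0\|_n/\delta\to\|u_0\|_2$ in probability. The limit is positive exactly when $f_0$ has a flat piece.
2. Let $0\le j<r$, and let $x$ be interior to a flat piece with $u_0^{(j)}(x)\ne0$. This excludes at most two points of each piece. The equal-tail credible interval for $f^{(j)}(x)$ has coverage tending to zero.
3. If $f_0$ has a flat piece, the $\|\cdot\|_n$ credible ball centered at $\hat f$ has coverage tending to zero. This remains true, as does the case $j=0$ of item 2, after enlargement by any factor $o(K^\gamma)$.

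| Constraint and smoothness | Bias on a flat piece | Bound on posterior standard deviation |
|---|---|---|
| Monotone, $\nu=3/2$ | $n^{-1/4}$ | $n^{-3/8}$ |
| Monotone, $\nu=5/2$ | $n^{-3/8}$ | $n^{-5/12}$ |
| Monotone, $\nu=7/2$ | $n^{-5/12}$ | $n^{-7/16}$ |
| Convex, $\nu=5/2$ | $n^{-1/4}$ | $n^{-5/12}$ |

*Table 2. Orders of magnitude for the response at a fixed amplitude.*

### 3.2 Loss of coverage for every kernel

One might hope to restore coverage with a smoother kernel or a finite basis. The next result rules this out for any model that estimates well.

A prior $\Pi$ is *log-concave* if $\Pi(s\mathcal A+(1-s)\mathcal B)\ge\Pi(\mathcal A)^s\Pi(\mathcal B)^{1-s}$ for all compact $\mathcal A,\mathcal B$ and $s\in(0,1)$. Every Gaussian law conditioned on $\mathcal C_r$ is log-concave, whatever its mean, covariance, or rank. This includes the expansions of Jensen (2026) at any padding.

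**Theorem 2 (Near-optimal contraction excludes coverage).** Let $\beta>r$, and let $\Pi_n$ be log-concave priors on $C^r[0,1]$ with $\Pi_n(\mathcal C_r)=1$. Suppose that

$$
\sup_{g\in\mathcal F(\beta,B)}\mathrm E_g\,\Pi_n\big(\|f-g\|_n>\epsilon_n\mid Y\big)\to0
\quad\text{for some }\ \epsilon_n=o\big(n^{-(2\beta+1)/(4\beta+6)}\big).\tag{4}
$$

Let $f_0\in\mathcal C_r$ satisfy $\|f_0\|_{C^\beta}<B$ and have a flat piece $J$. Let $I_n(x)$ be the equal-tail credible interval for $f^{(r-1)}(x)$ at a fixed level $1-\alpha$. Then

$$
\operatorname{diam}\{x\in J: f_0^{(r-1)}(x)\in I_n(x)\}\to0\quad\text{in probability}.
$$

In particular, coverage averaged over $J$ tends to zero.

The minimax rate $n^{-\beta/(2\beta+1)}$ satisfies the condition in (4) with a power of $n$ to spare. The conclusion concerns the response under monotonicity and the slope under convexity.

### 3.3 Adaptive contraction with a squared exponential kernel

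The bias in Theorem 1 comes from fine-scale fluctuations that are negligible in the response but large in its derivative. An analytic kernel makes them inexpensive to suppress.

**Theorem 3 (Adaptive rates over the whole cone).** Let $F(x)=a_0+W(Ax)$, where $a_0$ is a normal intercept, $W$ is a centered GP with covariance $e^{-u^2}$, and $A$ has a Gamma law, all independent. Let $\Pi$ be the law of $F$ given $F\in\mathcal C_r$. For every $\beta>r$, $B>0$, and integer $0\le j<\beta$,

$$
\sup_{f_0\in\mathcal F(\beta,B)}\mathrm E_{f_0}\Pi\Big(\|f^{(j)}-f_0^{(j)}\|_2>n^{-\frac{\beta-j}{2\beta+1}}(\log n)^{6+9j}\ \Big|\ Y\Big)\to0.
$$

For $j=0$, the same bound holds in $\|\cdot\|_n$. For a given $\beta$, all these conclusions also hold with $A$ fixed at $n^{1/(2\beta+1)}\log^3n$.

The powers of $n$ are minimax, because $\mathcal F(\beta,B)$ contains an unconstrained Hölder ball around a small multiple of $x^r$. With $A$ fixed, the prior is log-concave and satisfies (4). It is therefore an explicit prior that is rate-optimal up to logarithms and has vanishing coverage on flat pieces.

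## 4 Discussion

Conditioning on a correct shape restriction affects estimation and uncertainty differently. Its effect on the rate depends on the kernel: it is polynomial for Matérn priors and at most logarithmic for a suitably scaled squared exponential prior. The loss of coverage on flat pieces is shared by all nearly optimal log-concave priors. Narrower intervals after conditioning are therefore not by themselves evidence of more accurate inference.

These findings bear qualitatively on the applications in Jensen (2026). Over a range free of mercury, a conditioned Matérn model would report a positive concentration generated by the constraint. Over a linear part of a concave light response, it would report a spurious decline in marginal gain. Our results are asymptotic and do not measure these effects in those data.

We have treated one input, a regular design, and known constant noise. The constant $\kappa$ is explicit only for $H=1/2$, and we have not shown that a particular amplitude estimator falls in $T_n$. Theorem 2 does not cover mixtures that fail to be log-concave. It shows that a nearly optimal prior on the cone must leave the log-concave class to give valid equal-tail intervals on flat pieces. This supports the point-mass and heavy-tailed remedies proposed by Neelon and Dunson (2004) and Zhou et al. (2020).

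## A Proofs and supporting results

The positive constants $c$ and $C$ may change from line to line.

### A.1 Standard inequalities

**Log-concavity.** Gaussian laws are log-concave, and log-concavity is preserved by convex restriction, linear maps, and convolution (Borell, 1974). For a Gaussian element $X$ and a closed convex set $\mathcal K$, the map $y\mapsto\log P(X+y\in\mathcal K)$ is therefore concave. It is also upper semicontinuous, so Jensen's inequality applies to it.

Let $\Gamma$ be a Gaussian law with $\Gamma(\mathcal C_r)>0$, and let $\xi$ be a continuous linear functional. Tilting $\Gamma$ by $e^{t\xi}$ translates it by $t$ times a fixed vector. Hence $\log\mathrm E_\Gamma[e^{t\xi};\mathcal C_r]-t^2\operatorname{Var}_\Gamma(\xi)/2$ is concave in $t$. Under $\Gamma(\cdot\mid\mathcal C_r)$ we obtain

$$
\log\mathrm E\,e^{t(\xi-\mathrm E\xi)}\le \tfrac12t^2\operatorname{Var}_\Gamma(\xi),\qquad \operatorname{Var}(\xi)\le\operatorname{Var}_\Gamma(\xi).\tag{5}
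$$

**Small balls.** If a centered stationary GP $V$ has spectral density at most $a^2(1+\omega^2)^{-s-1/2}$, with $s>0$, then

$$
P(\|V\|_\infty\le\epsilon)\ge\exp\{-C_s(a/\epsilon)^{1/s}\}\qquad(\epsilon>0).\tag{6}
$$

This follows from the Matérn bound of van der Vaart and van Zanten (2011, Lemma 3) and the inequality of Anderson (1955).

For centered Gaussian $V$ and symmetric closed convex sets $\mathcal K,\mathcal K'$, we also use

$$
P(V\in\mathcal K\cap\mathcal K')\ge P(V\in\mathcal K)P(V\in\mathcal K'),\qquad
P(V-g\in\mathcal K)\ge e^{-\|g\|_V^2/2}P(V\in\mathcal K).\tag{7}
$$

The first inequality is due to Royen (2014). The second follows from the Cameron–Martin formula, with $\|\cdot\|_V$ the reproducing kernel Hilbert space (RKHS) norm.

**Differences.** Let $\Delta_t$ be the forward difference with step $t$. With $N_1=\mathbf 1_{[0,1)}$ and $N_2=N_1*N_1$,

$$
\Delta_t^rf(x)=t^{r-1}\int N_r\big((s-x)/t\big)f^{(r)}(s)\,ds.\tag{8}
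$$

### A.2 One-sided small deviations

The first lemma replaces an arbitrary barrier by a constant one of nearly the same average height.

**Lemma 1 (Averaging a barrier).** Let $X$ be a continuous centered stationary GP whose covariance vanishes at lags of at least $b$. Let $J$ be a compact interval of length $(N+1)w$, where $N\ge1$ is an integer and $w>b$. Suppose $y\in C(J)$ satisfies $\int_s^ty\ge-\epsilon$ for all $s\le t$ in $J$. Then

$$
P(X+y\ge0\text{ on }J)\le P(X\ge-\ell\text{ on }[0,w-b])^N,\qquad \ell=\frac{\int_Jy+2\epsilon}{Nw}.
$$

*Proof.* Take $J=[0,(N+1)w]$. For $t\in[0,w]$, the blocks $t+kw+[0,w-b]$, $0\le k<N$, lie in $J$ and carry independent parts of $X$. The logarithm of the left side is thus at most

$$
\sum_{k<N}\log P\big(X+y(\cdot+t+kw)\ge0\text{ on }[0,w-b]\big).
$$

Average over $t$ and apply Jensen's inequality. This gives the bound $N\log P(X+\bar y\ge0\text{ on }[0,w-b])$, where $\bar y(x)=(Nw)^{-1}\int_x^{x+Nw}y$. The hypothesis, applied to the two omitted ends of $J$, gives $\bar y\le\ell$. ∎

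*Proof of Proposition 1.*

**Finite-range processes.** Choose an even $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\int\psi=0$ and $\int_0^\infty t^{2H}\hat\psi(t)^2dt=1$. The function $\chi(\omega)=\int_0^{|\omega|}t^{2H}\hat\psi(t)^2dt$ satisfies

$$
\chi(\omega)\le\min(1,C|\omega|^{2H+5}),\qquad 1-\chi(\omega)\le C(1+\omega^2)^{-1}.
$$

Let $W_b$ be the centered stationary GP with spectral density $S_b(\omega)=|\omega|^{-2\nu-1}\chi(b\omega)$. Since $2\nu+1\le2H+5$, we have $S_b\le Cb^{2\nu+1}$. The derivative $X_b=W_b^{(r)}$ has spectral density $\int_0^bt^{2H}\hat\psi(t\omega)^2dt$. Its covariance therefore vanishes at lags of at least $b$, and its law depends on $(\nu,r)$ only through $H$.

The process $W_b$ has the law of $b^\nu W_1(\cdot/b)$. A union bound over intervals of length $b$ and the Gaussian tail of a supremum give

$$
P\big(\|W_b^{(j)}\|_\infty>zb^{\nu-j}\big)\le Cb^{-1}e^{-cz^2},\qquad 0\le j\le r,\quad b\le1.\tag{9}
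$$

**The constant.** For $\ell>0$, let $\Theta(\ell,T)=P(X_1\ge-\ell\text{ on }[0,T])$. Independence gives $\Theta(\ell,T+T'+1)\le\Theta(\ell,T)\Theta(\ell,T')$. Hence

$$
\theta(\ell)=-\lim_{T\to\infty}T^{-1}\log\Theta(\ell,T)
$$

exists and is positive. For $T\ge1$, scaling and (6) give

$$
\Theta(\ell,T)\ge P(\|X_{1/T}\|_\infty\le\ell T^{-H})\ge e^{-CT\ell^{-1/H}},
$$

so $\theta(\ell)\le C\ell^{-1/H}$. By log-concavity, $\theta$ is convex and hence continuous.

For $R>1$, write $X_R=X_1+X^*$ with independent terms. The process $X^*$ is the derivative of a stationary GP. Outside an event of probability at most $CTe^{-c\epsilon^2T^2}$, all its integrals over subintervals of $[0,T]$ therefore have modulus at most $\epsilon T$. Condition on $X^*$ and apply Lemma 1 to $y=\ell+X^*$. Letting $T\to\infty$ yields

$$
R^{-1}\theta(\ell R^{-H})\ge\frac N{N+1}\,\theta\big((\ell+3\epsilon)(1+1/N)\big).
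$$

As $\epsilon\downarrow0$ and $N\to\infty$, this shows that $\ell^{1/H}\theta(\ell)$ is nonincreasing in $\ell$. We can thus define

$$
\kappa=H^{-1}\lim_{\ell\downarrow0}\ell^{1/H}\theta(\ell)\in(0,\infty).
$$

Fix $\eta\in(0,1)$ and $R>1$, and put $b=Rh$ and $\bar X=(1-\eta)h^{-H}X_b$. For every $L>0$,

$$
-\frac1M\log P(\bar X\ge-\ell\text{ on }[0,L-b])\to L\,\theta_{R,\eta}(\ell),\qquad
\theta_{R,\eta}(\ell)=\frac1{\kappa R}\,\theta\Big(\frac{\ell R^{-H}}{1-\eta}\Big).\tag{10}
$$

As $R\to\infty$, $\theta_{R,\eta}(\ell)$ increases to $(1-\eta)^{1/H}H\ell^{-1/H}$.

**Splitting the prior.** Put $S_V=S-(1-\eta)^2S_b$. We claim that, for all sufficiently small $b$,

$$
\eta S\le S_V\le C\eta(1+\omega^2)^{-\nu-1/2}+Cb^{-2}(1+\omega^2)^{-\nu-3/2},\tag{11}
$$

with $C$ independent of $\eta$ and $R$.

Choose $\Omega$ so that $|\omega|^{2\nu+1}S(\omega)\in[1-\eta,(1-\eta)^{-1}]$ for $|\omega|\ge\Omega$. At these frequencies, $\eta S\le S_V\le3\eta S+S(1-\chi(b\omega))$, and $1-\chi(b\omega)\le Cb^{-2}(1+\omega^2)^{-1}$. For $|\omega|\le\Omega$ and small $b$, we have $S_b\le S$ and $1+\omega^2\le b^{-2}$. This proves (11).

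We may therefore write $W=(1-\eta)W_b+V$, with $V$ independent of $W_b$ and having spectral density $S_V$. Then

$$
h^{-H}W^{(r)}=\bar X+y,\qquad y=h^{-H}V^{(r)}.
$$

**Upper bound.** Since $W^{(r)}\ge0$ on the event considered, approximation from below reduces (a) to $p_h=p=\sum_jp_j\mathbf 1_{J_j}$. Here the $p_j$ are positive and the $J_j$ are finitely many disjoint closed intervals.

Let $\mathcal A$ be the event that $|\int_s^t\bar X|\le\epsilon$ for all $s,t\in[0,1]$. By (9) at order $r-1$, its complement has probability at most $Ch^{-1}e^{-c/h^2}$. Since the integrand in (a) is at most one, this complement can be ignored.

Condition on $y$. The contribution from $\mathcal A$ vanishes unless $\int_s^ty\ge-\epsilon$ for all $s\le t$. In that case, put

$$
w_j=\frac{|J_j|}{N+1},\qquad \ell_j=\frac{\int_{J_j}y+2\epsilon}{Nw_j}>0.
$$

On $\mathcal A$ we have $\int_{J_j}(\bar X+y)\ge Nw_j\ell_j-3\epsilon$. For small $h$, the restrictions of $\bar X$ to the $J_j$ are independent. Lemma 1 thus bounds the conditional contribution by

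$$
\prod_je^{3\epsilon Mp_j}\Big[\sup_{\ell>0}e^{-Mp_jw_j\ell}\,P(\bar X\ge-\ell\text{ on }[0,w_j-b])\Big]^N,
$$

which does not depend on $y$.

The probability in brackets is increasing in $\ell$ and at most one. Large $\ell$ therefore contribute negligibly, and the remaining values can be rounded up to a fixed finite grid at the cost of an arbitrarily small multiple of $M$ in the exponent. Apply (10) on that grid, and then let $R\to\infty$ and $\eta\downarrow0$. By (1), the upper limit in (a) is at most

$$
\sum_j\big\{3\epsilon p_j-Nw_j(H+1)p_j^{1/(H+1)}\big\}.
$$

Letting $\epsilon\downarrow0$ and $N\to\infty$ proves (a).

**Lower bound.** The event in (b) grows with $\epsilon$, so we may work with radius $3\epsilon h^H$, where $\epsilon<\min\ell$, and finally let $\epsilon\downarrow0$. Fix a partition $0=t_0<\dots<t_m=1$, and let $\ell_j=\min_{[t_{j-1},t_j]}\ell-\epsilon$. Put $D=h^{-1/2}\log(1/h)$, and let $\mathcal A$ now be the event

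$$
\bar X\ge-\ell_j\text{ on }[t_{j-1},t_j-b]\ \text{ for all }j,\qquad \|\bar X\|_\infty\le D,\qquad\|W_b\|_\infty\le\epsilon h^H.
$$

The first $m$ conditions are independent. By (9), the last two fail with probability $o(e^{-LM})$ for every $L$. Hence (10) gives

$$
\liminf M^{-1}\log P(\mathcal A)\ge-H\sum_j(t_j-t_{j-1})\ell_j^{-1/H}.
$$

To cover the gaps between the blocks, take a nonnegative $\varphi\in C_c^\infty$ equal to one near zero. Let $e_h$ be the $r$-fold integral from zero of $h^HD\sum_j\varphi((x-t_j)/h^{3/4})$. Scaling gives

$$
\|e_h\|_\infty=o(h^H),\qquad\|e_h\|_{(\nu+1/2)}^2\le Ch^{2H}D^2h^{-3H/2}=o(M).
$$

Let $\mathcal B$ be the event that $V-g_h-e_h$ and its $r$th derivative are both bounded by $\epsilon h^H$ on $[0,1]$. The lower bound in (11) gives $\|\cdot\|_V^2\le C\eta^{-1}\|\cdot\|_{(\nu+1/2)}^2$, so the shift costs $o(M)$ in (7). By the upper bound, the spectra of $V$ and $V^{(r)}$ are dominated by that of a sum of independent Matérn processes of smoothness $H$ and $H+1$. Anderson's inequality, (6), and (7) now yield

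$$
\liminf M^{-1}\log P(\mathcal B)\ge-C\big\{(\sqrt\eta/\epsilon)^{1/H}+(R\epsilon)^{-1/(H+1)}\big\}.
$$

The events $\mathcal A$ and $\mathcal B$ are independent. On $\mathcal B$, for small $h$, we have $y\ge\ell-\epsilon$ everywhere and $y\ge D$ in the gaps. On $\mathcal A\cap\mathcal B$, it follows that $W\in\mathcal C_r$ and $\|W-g_h\|_\infty\le3\epsilon h^H$. Let $R\to\infty$ and $\eta\downarrow0$, then let $\epsilon\downarrow0$ and refine the partition. This proves (b).

**The case $H=1/2$.** Since $\kappa$ depends only on $H$, we may take $r=1$ and choose $S$. Dilate a smooth, even, compactly supported probability density $\varphi$ so that $|\hat\varphi(\omega)|\le(1+2\omega^2)^{-1}$. Choose $L$ so that $\varphi(\cdot\pm L)$ vanishes on $[-1,1]$. Then

$$
S(\omega)=\omega^{-2}\big\{(1+\omega^2)^{-1}-\hat\varphi(\omega)\cos L\omega\big\}
$$

satisfies Assumption 1 with $\nu=3/2$. On $[0,1]$, $W'$ is the Ornstein–Uhlenbeck process with covariance $e^{-|u|}/2$.

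Apply (a) with $p=1$ and (b) with $\ell=1$ and $g_h(x)=h^{1/2}x$. With $\lambda=Mh^{-1/2}$, they give

$$
-\log\mathrm E\big[e^{-\lambda\int_0^1W'};\,W\in\mathcal C_1\big]\sim\tfrac32M=\tfrac32\kappa^{1/3}\lambda^{2/3}.
$$

By the Girsanov and Feynman–Kac formulas, the expectation is a fixed multiple of $\langle g,e^{-\mathcal L}g\rangle$. Here $g(z)=e^{-z^2/2}$ and $\mathcal L=-\frac12\partial_z^2+\lambda z+z^2/2$ on $(0,\infty)$, with a Dirichlet condition at zero. After rescaling $z$ by $(2\lambda)^{-1/3}$, the ground state converges to that of $-\partial_z^2+z$, whose eigenvalue is $z_1$. The lowest eigenvalue of $\mathcal L$ is thus asymptotic to $2^{-1/3}z_1\lambda^{2/3}$, and its normalized eigenfunction has inner product at least $c\lambda^{-1/6}$ with $g$. Hence $\frac32\kappa^{1/3}=2^{-1/3}z_1$. ∎

### A.3 The limit profile

Throughout the remaining proofs, $q=H/(H+1)$.

*Proof of Proposition 2.* The functional $\mathcal D$ is continuous and strictly concave on a closed convex subset of a Hilbert space, and it tends to $-\infty$ with the norm. It therefore has a unique maximizer $Q$.

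Perturbing $Q$ by a nonnegative test function $\varphi$ and using monotone convergence gives $\int Q^{-q}\varphi\le\int Q^{(r)}\varphi^{(r)}$. Thus $U^{(r)}\ge Q^{-q}\ge c>0$ in the sense of distributions.

For $r=1$, $Q$ is then strictly concave and hence positive on $(0,1)$. For $r=2$, $Q''$ is strictly convex. An interior zero of $Q$ would also be a zero of $Q'$, and Rolle's theorem would then give four zeros of $Q''$, which is impossible. In both cases $Q>0$, so perturbations of either sign are allowed. This gives (2) and smoothness. Differentiating $\mathcal D(sQ)$ at $s=1$ gives the integral identity.

For $r=1$, equation (2) has the first integral

$$
\tfrac12U^2+\nu Q^{1/\nu}=\tfrac12a^2\tag{12}
$$

for some $a>0$, so $U$ is bounded. For $r=2$, the convex function $U$ can be unbounded only by tending to $+\infty$ at an endpoint, say zero. Then $Q(x)\ge x^2$ near zero, so $U''(x)\le x^{-2q}$ there. Since $2q<2$, integrating twice shows that $U$ is bounded near zero, a contradiction. ∎

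*Proof of Corollary 1.* By (2) and (12), $U$ increases from $-a$ to $a$, with

$$
\frac{dx}{dU}=Q^q=\Big(\frac{a^2-U^2}{2\nu}\Big)^{\nu-1}.
$$

The inverse of $U$ is therefore the $\mathrm{Beta}(\nu,\nu)$ distribution function on $[-a,a]$. Total mass one requires $(2a)^{2\nu-1}\Gamma(\nu)^2/\Gamma(2\nu)=(2\nu)^{\nu-1}$, so $2a=c_\nu$. ∎

For $J=[a,a+L]$, put $Q_J(x)=L^{r+\gamma}Q((x-a)/L)$ on $J$ and $Q_J=0$ elsewhere. Direct substitution gives

$$
U_J=(-1)^rQ_J^{(r)},\qquad U_J^{(r)}=Q_J^{-q},\qquad \int Q_J^{1/(H+1)}=\int U_J^2=|J|^{1+2\gamma}\|U\|_2^2,\tag{13}
$$

where the first two identities hold in the interior of $J$.

### A.4 Shape-preserving smoothing

Ordinary smoothing at scale $t$ can violate the constraint by an amount of order $t^{\beta-r}$. Repairing this with a multiple of $x^r$ would lose $r$ orders of accuracy. The next lemma avoids that loss.

**Lemma 2 (Smooth approximation within the cone).** Let $\beta>r$ and $f_0\in\mathcal F(\beta,B)$. For $0<t\le1/8$, there is $g_t\in C^\infty(\mathbb R)$, supported in $[-1,2]$, with $g_t^{(r)}\ge0$ on $[0,1]$ and

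1. $\sup_{\mathbb R}|g_t^{(k)}|\le C^{k+1}(k!)^2\,t^{-(k-\beta)_+}$ for all integers $k\ge0$;
2. $\|g_t^{(j)}-f_0^{(j)}\|_\infty\le Ct^{\beta-j}$ for integers $0\le j<\beta$;
3. $\|g_t\|_{(a)}\le C_at^{\beta-a}$ for real $a>\beta$.

The constants are uniform over $\mathcal F(\beta,B)$.

*Proof.* Put $s=\beta-r$, and extend $\phi=f_0^{(r)}$ to $C^s(\mathbb R)$ with comparable norm. Take $\varphi\ge0$ supported in $[-1,1]$, with $\sum_j\varphi(\cdot-j)=1$ and $|\varphi^{(k)}|\le C^{k+1}(k!)^2$. Write $\varphi_j=\varphi(\cdot/t-j)$ and $I_j=[(j-1)t,(j+1)t]$.

Adding a multiple of $t^s$ to the Taylor polynomial of $\phi$ at $jt$ gives a polynomial $p_j$, of degree less than $s$, with

$$
t^s\le p_j-\phi\le Ct^s\quad\text{on }I_j.
$$

Each $\psi_j=\varphi_jp_j$ is then nonnegative on $[0,1]$.

**Matching moments.** Suppose $I_j\subset[0,1]$. Put $b_j=\max_{I_j}p_j$ and $m_j=\int\psi_j$. Equivalence of norms on polynomials gives

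$$
m_j\ge ctb_j,\qquad |\psi_j^{(k)}|\le C^{k+1}(k!)^2b_jt^{-k}.
$$

Choose $c_j\in[0,1]$ and $|d_j|\le2t$ so that $\tilde\psi_j=c_j\psi_j(\cdot-d_j)$ has the same integral and first moment as the nonnegative function $\varphi_j\phi$. Comparing integrals, and first moments about the barycenter of $\psi_j$, gives

$$
(1-c_j)m_j\le Ct^{s+1},\qquad c_jm_j|d_j|\le Ct^{s+2}.
$$

The mean value theorem then yields $|(\tilde\psi_j-\psi_j)^{(k)}|\le C^{k+1}(k!)^2t^{s-k}$. For all other $j$, set $\tilde\psi_j=\psi_j$.

The sum $\Psi=\sum_j\tilde\psi_j$ is nonnegative on $[0,1]$. On $[it,(i+1)t]$ we have $\sum_j\psi_j=p_i+\varphi_{i+1}(p_{i+1}-p_i)$, with $p_{i+1}-p_i=O(t^s)$. Consequently $|\Psi^{(k)}|\le C^{k+1}(k!)^2t^{-(k-s)_+}$ on $\mathbb R$.

**Integration.** Each error $\tilde\psi_j-\varphi_j\phi$ is $O(t^s)$ and is supported within $3t$ of $jt$. When $I_j\subset[0,1]$, its integral and first moment vanish. It then has an $r$-fold primitive supported in the same neighborhood and of size $O(t^\beta)$. On $[0,1]$, each other error is supported within $2t$ of an endpoint, and its $r$-fold primitive vanishing near $1/2$ is also $O(t^\beta)$.

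These primitives have bounded overlap. Hence some $r$-fold primitive of $\Psi$ lies within $Ct^\beta$ of $f_0$ on $[0,1]$. Multiply it by a fixed cutoff $\vartheta$ that equals one on $[0,1]$, is supported in $[-1,2]$, and has $|\vartheta^{(k)}|\le C^{k+1}(k!)^2$. This defines $g_t$ and proves item 1 and the case $j=0$ of item 2.

On $[0,1]$, the difference $g_t-g_{t/2}$ is $O(t^\beta)$ uniformly and $O(t^{\beta-k})$ in $C^k$ for integers $k>\beta$. By interpolation, it is $O(t^{\beta-j})$ in $C^j$ and $O(t^{\beta-a})$ in $\|\cdot\|_{(a)}$. Summing over finer dyadic scales gives item 2, and summing over coarser ones gives item 3. ∎

### A.5 The conditioned Matérn posterior

*Proof of Theorem 1.* We first treat the posterior obtained when all errors $\varepsilon_i$ are zero, and then show that the errors have a negligible effect.

Fix any sequence $\tau\in T_n$. By (3), the quantities $h=(\delta/\tau)^{1/H}$ and $M=n\delta^2/\sigma^2$ satisfy $M=\kappa/h\asymp K^{1+2\gamma}$. By Assumption 2, $M$ grows at least as a power of $n$, and $K=o(n)$. Put $u=(F-f_0)/\delta$. The posterior with zero errors is

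$$
\pi_\tau(\mathcal A)=\frac{\mathrm E[e^{-M\|u\|_n^2/2};\,F\in\mathcal A\cap\mathcal C_r]}{\mathrm E[e^{-M\|u\|_n^2/2};\,F\in\mathcal C_r]}.\tag{14}
$$

Set $\mathcal E=(H+\frac12)\|u_0\|_2^2$.

**The denominator.** Let $Z_\rho$ be the closed $\rho$-neighborhood of $Z$ in $\mathbb R$. It has finitely many components $I$, and

$$
\sum_I|I|^{1+2\gamma}=\int_{Z_\rho}|I(x)|^{2\gamma}dx,
$$

where $I(x)$ is the component containing $x$. For $x\in Z$, the interval $I(x)$ decreases to the component of $Z$ containing $x$ as $\rho\downarrow0$. By dominated convergence, the sum tends to $\sum_{J\in\mathcal J}|J|^{1+2\gamma}$.

Let $u_*=(\sum_IU_I)*\varphi$, where $\varphi$ is a smooth probability density supported in $(-\rho/2,\rho/2)$. On $Z_{\rho/2}$, (13) and Jensen's inequality give $u_*^{(r)}>0$ and

$$
(u_*^{(r)})^{-1/H}\le\Big(\sum_IQ_I^{1/(H+1)}\Big)*\varphi.
$$

Choose a continuous $\ell>0$ on $[0,1]$ that equals $u_*^{(r)}$ on $Z_{\rho/2}$ and is large on most of the complement. Given $\epsilon'>0$, (13) shows that $\rho$ and $\ell$ can be chosen so that

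$$
\tfrac12\|u_*\|_2^2+H\int_0^1\ell^{-1/H}\le\mathcal E+\epsilon'.
$$

Put $g=g_{1/K}+\delta u_*$, with $g_{1/K}$ from Lemma 2. On $Z_{\rho/2}\cap[0,1]$ we have $g^{(r)}\ge\delta\ell$. The same holds on the rest of $[0,1]$ for large $n$, because $f_0^{(r)}$ is bounded away from zero there, $g_{1/K}^{(r)}\to f_0^{(r)}$ uniformly, and $\delta\to0$. Moreover, $\|g_{1/K}-f_0\|_\infty=o(\delta)$ and

$$
\|g/\tau\|_{(\nu+1/2)}^2\le C\tau^{-2}K^{2\nu+1-2\beta}+Ch^{2H}\le CnK^{-2\beta}+o(1)=o(M).
$$

Proposition 1(b) therefore applies to $g_h=g/\tau$. For any $\epsilon''>0$, the independent event $|a_0|\le\epsilon''\delta$ has probability $e^{-o(M)}$. Together these events make $u$ arbitrarily close to $u_*$ in the uniform norm. Since $\epsilon'$ is arbitrary, the denominator in (14) is at least $e^{-M(\mathcal E+o(1))}$.

**The numerator.** By (13), $\mathcal D(\sum_{J\in\mathcal J}Q_J)=\mathcal E$. Retain finitely many $Q_J$, contract each toward its midpoint, and mollify. This produces a smooth $p\ge0$, compactly supported in the interior of $Z$, such that $\tilde u=(-1)^rp^{(r)}$ satisfies

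$$
\|\tilde u-u_0\|_2<\epsilon/2,\qquad\mathcal D(p)>\mathcal E-\epsilon^2/16.
$$

Define $\tilde u_n(x)=(-n)^r\Delta_{1/n}^rp(x-r/n)$ and $p_n(x)=\sum_ip(x_i)N_r(nx-i)$. These converge uniformly to $\tilde u$ and $p$. For large $n$, $f_0^{(r)}$ vanishes on the support of $p_n$. Summation by parts and (8) then give the exact identity

$$
\langle u,\tilde u_n\rangle_n=\int_0^1p_nu^{(r)}=h^{-H}\int_0^1p_nW^{(r)}.
$$

Since $U$ is bounded, $u_0$ is a uniform limit of Riemann integrable functions. Hence $\|\tilde u_n-u_0\|_n<\epsilon/2$ for large $n$. On the event $\mathcal A=\{\|u-u_0\|_n>\epsilon\}$, we obtain

$$
\tfrac12\|u\|_n^2=\tfrac12\|u-\tilde u_n\|_n^2+\langle u,\tilde u_n\rangle_n-\tfrac12\|\tilde u_n\|_n^2
\ge\frac{\epsilon^2}8+h^{-H}\!\int_0^1p_nW^{(r)}-\tfrac12\|\tilde u_n\|_n^2.
$$

By Proposition 1(a), the numerator in (14) is at most $\exp\{-M(\epsilon^2/8+\mathcal D(p)+o(1))\}$. Thus

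$$
\pi_\tau(\mathcal A)\le e^{-M\epsilon^2/17}\tag{15}
$$

for large $n$. Because the sequence of amplitudes was arbitrary, (15) holds uniformly on $T_n$.

**Observation errors.** Let $\Gamma_\tau$ be the unconstrained posterior, whose covariance does not depend on the data. Fix an integer $k>\nu$. At each $x\in[0,1]$ there are local polynomial weights $l_i$ that reproduce polynomials of degree less than $k$, vanish for $|x_i-x|>1/K$, and satisfy $|l_i|\le CK/n$ (Tsybakov, 2009, Section 1.6). The prior mean squared error of $\sum_il_iY_i$ bounds the posterior variance, so

$$
\operatorname{Var}_{\Gamma_\tau}f(x)\le C\frac Kn+C\tau^2\int\min(1,|\omega/K|^{2k})S(\omega)\,d\omega\le C\frac Kn.\tag{16}
$$

The posterior $\Pi_\tau(\cdot\mid Y)$ is $\pi_\tau$ tilted by $e^\xi$, where $\xi(f)=\sigma^{-2}\sum_i\varepsilon_if(x_i)$. Put $v(\tau)=\operatorname{Var}_{\Gamma_\tau}(\xi)$, and center $\xi$ under $\pi_\tau$. The normalizing constant is then at least one by Jensen's inequality. Cauchy–Schwarz and (5) give

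$$
\Pi_\tau(\mathcal A\mid Y)\le\pi_\tau(\mathcal A)^{1/2}e^{v(\tau)}.\tag{17}
$$

By (16), $\mathrm E\,v(\tau)\le CK$. The posterior covariance increases with $\tau$, so $v(\tau)$ is nondecreasing. Splitting $T_n$ into dyadic intervals therefore gives

$$
\mathrm E\sup_{\tau\in T_n}\frac{v(\tau)}M\le C\Big(\min_{\tau\in T_n}K\Big)^{-2\gamma}\to0.
$$

Together with (15) and (17), this proves the first assertion.

**Local convergence.** On a flat piece, $u$ is nondecreasing when $r=1$ and convex when $r=2$, while $u_0$ is smooth in the interior. Fix a fine partition of the piece. If $\|u-u_0\|_n$ is sufficiently small and $n$ is large, every cell contains a design point at which $|u-u_0|$ is small. Monotonicity of $u$, or of its difference quotients, then makes $u-u_0$ small in $C^{r-1}$ on any given interior compact interval. This proves the second assertion. ∎

*Proof of Corollary 2.* By (5) and (16), the conditioned posterior variance of $f(x)$ is at most $CK/n\asymp K^{-2\gamma}\delta^2$, uniformly in $x$. Theorem 1 and Chebyshev's inequality then give $(\hat f-f_0)/\delta\to u_0$ in probability, both in $\|\cdot\|_n$ and at interior points of flat pieces. This proves item 1.

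By Theorem 1, both endpoints of the interval in item 2 equal $f_0^{(j)}(x)+\delta u_0^{(j)}(x)+o_P(\delta)$. Since $U^{(r)}>0$, the function $U^{(j)}$ has at most two zeros. Finally, the variance bound makes the radius of the ball, and the length of the interval for $j=0$, of order at most $K^{-\gamma}\delta$. After enlargement both remain $o(\delta)$, which proves item 3. ∎

### A.6 Coverage under log-concave priors

We may rescale so that $\sigma=1$. Write $\boldsymbol f=(f(x_1),\dots,f(x_n))$, and let $|\cdot|$ be the Euclidean norm. Let $\mathrm E_y$ denote posterior expectation given data $y$, and put $m(y)=\mathrm E_y\boldsymbol f$.

For a log-concave prior, the marginal density of $y$ is log-concave. Comparing its logarithm with a tangent plane gives

$$
\log\mathrm E_y\,e^{v\cdot(\boldsymbol f-m(y))}\le\tfrac12|v|^2,\qquad\operatorname{Var}_y(v\cdot\boldsymbol f)\le|v|^2.\tag{18}
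$$

The Jacobian of $m$ is the posterior covariance, so $m$ is 1-Lipschitz.

The next lemma shows that a nonnegative functional can respond to a change in the data only if its posterior mean is already bounded away from zero.

**Lemma 3 (Comparison of posterior means).** Let the prior be log-concave, and let $\xi$ be a linear function of $\boldsymbol f$ that is almost surely nonnegative. For $y,v\in\mathbb R^n$,

$$
\mathrm E_{y+v}\xi\le4\big(1+2|v|+|v|D\big)\,\mathrm E_y\xi,\qquad D=\int_0^1|m(y+sv)-m(y)-sv|\,ds.
$$

*Proof.* If $\mathrm E_y\xi=0$, both sides vanish. Otherwise put $\lambda=1/(4\mathrm E_y\xi)$. A nonnegative log-concave variable satisfies $\mathrm E\xi^k\le k!(\mathrm E\xi)^k$ (Barlow, Marshall, and Proschan, 1963). Hence $\mathrm E_ye^{2\lambda\xi}\le2$.

Let $\zeta=v\cdot(\boldsymbol f-m(y))$. Tilting the posterior at $y$ by $e^{\lambda\xi}$ gives the posterior at another data vector $y'$. Cauchy–Schwarz and (18) give $\mathrm E_{y'}\zeta\le\sqrt2|v|$. Applying (18) at $y'$ yields

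$$
\log\mathrm E_ye^{\zeta+\lambda\xi}\le\log2+\sqrt2|v|+\tfrac12|v|^2.
$$

Tilting by $e^\zeta$ instead gives the posterior at $y+v$. By Jensen's inequality,

$$
\log\mathrm E_ye^{\zeta+\lambda\xi}\ge\int_0^1v\cdot\big(m(y+sv)-m(y)\big)ds+\lambda\mathrm E_{y+v}\xi\ge\tfrac12|v|^2-|v|D+\lambda\mathrm E_{y+v}\xi.
$$

Comparing the two bounds proves the lemma. ∎

*Proof of Theorem 2.* Enlarging $\epsilon_n$ if necessary, we may assume $\sqrt n\,\epsilon_n\to\infty$.

**Risk of the posterior mean.** If a log-concave law gives mass at least $3/4$ to a ball, its mean distance from the center is at most a universal multiple of the radius (Borell, 1974). By (4), the median of $|m(Y)-\boldsymbol g|$ under $g$ is therefore at most $C\sqrt n\,\epsilon_n$. Since $m$ is 1-Lipschitz, Gaussian concentration gives

$$
\sup_{g\in\mathcal F(\beta,B)}\mathrm E_g|m(Y)-\boldsymbol g|\le C\sqrt n\,\epsilon_n.\tag{19}
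$$

**Local increments.** The rate condition in (4) allows us to choose $t=t_n\to0$, with $nt$ an integer, such that

$$
\epsilon_n=o(t^{\beta+1/2}),\qquad t\sqrt n\,\epsilon_n\to0.\tag{20}
$$

For a design point $x\le1-3t$, define

$$
\xi_x(f)=\frac{t^{1-r}}{nt}\sum_{x\le x_i<x+t}\Delta_t^rf(x_i).
$$

This is a linear function of $\boldsymbol f$, with $|\xi_x(f)|\le Ct^{1/2-r}\|f\|_n$. By (8), it is also the integral of $f^{(r)}$ against a weight that takes values in $[0,1]$, is supported in $[x,x+3t]$, and has integral $t$.

Take a nonnegative $\varphi\in C_c^\infty$ equal to one on $[0,3]$. Let $v$ be the $r$-fold integral from zero of $c_0t^{\beta-r}\varphi((\cdot-x)/t)$. For a small fixed $c_0>0$, we have $f_0+sv\in\mathcal F(\beta,B)$ for all $s\in[0,1]$. With $z=c_0t^{\beta-r+1}$, we also have

$$
\xi_x(v)=z,\qquad|\boldsymbol v|\le C\sqrt n\,z.
$$

Under $f_0$, the vector $Y+s\boldsymbol v$ is distributed as data from $f_0+sv$. Thus (19) and (20) give, uniformly in $x$,

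$$
\mathrm E_{Y+\boldsymbol v}\xi_x\ge z-O_P(t^{1/2-r}\epsilon_n)=z(1-o_P(1)),\qquad D=O_P(\sqrt n\,\epsilon_n),
$$

where $D$ is the quantity in Lemma 3 at $(Y,\boldsymbol v)$. Since $z\gg\epsilon_n\gg n^{-1/2}$, the factor in that lemma is $O_P(nz\epsilon_n)$. Consequently $1/\mathrm E_Y\xi_x=O_P(n\epsilon_n)$, uniformly in $x$. By (20), for each fixed $L$,

$$
\sup_xP\big(\mathrm E_Y\xi_x\le Lt/\sqrt n\big)\to0.
$$

A fixed interval $[a,b]$ with $a<b$ contains at least $c/t$ disjoint intervals $[x,x+3t]$. The corresponding $\xi_x(f)$ sum to at most $f^{(r-1)}(b)-f^{(r-1)}(a)$. By Markov's inequality, with probability tending to one, at least half of them have posterior mean above $Lt/\sqrt n$. Hence

$$
\sqrt n\;\mathrm E_Y\big[f^{(r-1)}(b)-f^{(r-1)}(a)\big]\to\infty\quad\text{in probability}.\tag{21}
$$

**Credible intervals.** Let $d_0$ be the constant value of $f_0^{(r-1)}$ on $J$. Fix three consecutive intervals $J_1,J_2,J_3\subset J$ of positive length. For $k\in\{1,3\}$, let $\zeta_k$ be the average of $f$ over the design points in $J_k$ when $r=1$, and its least squares slope there when $r=2$. Each $\zeta_k$ is a weighted average of $f^{(r-1)}$ over $J_k$. By (18), its posterior variance is at most $C/n$.

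Suppose $I_n$ contains $d_0$ at a point to the left of $J_1$ and at a point to the right of $J_3$. Since $f^{(r-1)}$ is nondecreasing, the events $\{\zeta_1\ge d_0\}$ and $\{\zeta_3\le d_0\}$ both have posterior probability at least $\alpha/2$. Chebyshev's inequality gives $\mathrm E_Y(\zeta_3-\zeta_1)\le C/\sqrt{\alpha n}$. But $\zeta_3-\zeta_1$ is at least the increment of $f^{(r-1)}$ over $J_2$, so by (21) this has probability tending to zero.

For any $\epsilon>0$, finitely many such triples separate all pairs of points in $J$ at distance greater than $\epsilon$. This proves the statement about the diameter. The statement about average coverage follows from Fubini's theorem. ∎

### A.7 Adaptive contraction

We use the general contraction theorem for fixed-design regression (Ghosal and van der Vaart, 2007), in the two-rate form described by van der Vaart and van Zanten (2009, Section 3). Let $\epsilon_n\le\bar\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$. Suppose there are sets $\mathcal A_n$ such that, for every $L$ and all large $n$,

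$$
\Pi(\|f-f_0\|_\infty\le\epsilon_n)\ge e^{-n\epsilon_n^2},\qquad
\Pi(\mathcal A_n^c)\le e^{-Ln\epsilon_n^2},\qquad
\log N(\bar\epsilon_n,\mathcal A_n,\|\cdot\|_\infty)\le n\bar\epsilon_n^2,\tag{22}
$$

where $N$ denotes the covering number. Then $\mathrm E_{f_0}\Pi(\|f-f_0\|_n>C\bar\epsilon_n\mid Y)\to0$, uniformly over the $f_0$ satisfying (22).

*Proof of Theorem 3.* Put

$$
t=n^{-1/(2\beta+1)},\qquad a_n=t^{-1}\log^3n,\qquad A_n=t^{-1}\log^7n.
$$

All bounds below are uniform over $\mathcal F(\beta,B)$, and they hold both for Gamma $A$ and for $A=a_n$.

**Prior mass.** Take $g_t$ and the cutoff $\vartheta$ from Lemma 2 and its proof. By item 1 of that lemma and repeated integration by parts, the Fourier transform of $g_t+n^{-1}x^r\vartheta$ is bounded by $Ce^{-c\sqrt{t|\omega|}}$. Let $g$ be the part of this function with frequencies in $[-a_n,a_n]$. The discarded part, and each of its derivatives of fixed order, is smaller than any power of $1/n$. For large $n$, therefore,

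$$
g^{(r)}\ge\frac1{2n}\ \text{ on }[0,1],\qquad\|g^{(j)}-f_0^{(j)}\|_\infty\le Ct^{\beta-j}\quad(j<\beta).\tag{23}
$$

The process $W(a\,\cdot)$ has spectral density $s_a(\omega)=\sqrt\pi\,a^{-1}e^{-\omega^2/(4a^2)}$. For $a\in[a_n,2a_n]$, the squared RKHS norm of $g$ is at most $(2\pi)^{-1}\int|\hat g|^2/s_a\le Ca$.

Lemma 4.6 of van der Vaart and van Zanten (2009) states that $-\log P(\|W(a\,\cdot)\|_\infty\le\epsilon)\le Ca\log^2(a/\epsilon)$ for $a\ge1$ and small $\epsilon$. Since $\omega^{2r}s_a\le Ca^{2r}s_{2a}$, Anderson's inequality gives a bound of the same form for the $r$th derivative. By (7), the function $W(a\,\cdot)-g$ and its $r$th derivative are both bounded by $n^{-2}$ with probability at least $e^{-Ca\log^2n}$. By (23), this event implies $F\in\mathcal C_r$. Including the intercept and the law of $A$, we obtain

$$
P\big(F\in\mathcal C_r,\ \|F-f_0\|_\infty\le Ct^\beta\big)\ge\exp(-Ct^{-1}\log^5n).\tag{24}
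$$

**Sieve.** Let $\mathcal A_n$ consist of the functions that extend analytically, with modulus at most $n$, to the complex $1/A_n$-neighborhood of $[0,1]$. It contains $g$ for large $n$. The process $W$ has an entire version that is stationary under real shifts. A union bound over unit boxes gives

$$
P(F\notin\mathcal A_n)\le P(A>A_n)+CA_ne^{-cn^2}\le e^{-cA_n}.
$$

Dividing by the bound (24) for $P(F\in\mathcal C_r)$ gives $\Pi(\mathcal A_n^c)\le e^{-cA_n}$, with a smaller $c$.

Divide $[0,1]$ into $\lceil A_n\rceil$ equal cells. By Cauchy's estimates, each $f\in\mathcal A_n$ is within $1/n$ on each cell of its midpoint Taylor polynomial of degree $d=\lceil C\log n\rceil$, in all derivatives of order less than $\beta$. A volume bound for these piecewise polynomials gives

$$
\log N(2/n,\mathcal A_n,\|\cdot\|_\infty)\le CA_n\log^2n.
$$

Thus (22) holds with $\epsilon_n=t^\beta\log^3n$ and $\bar\epsilon_n=t^\beta\log^5n$. The first two conditions in (22) also give $\mathrm E_{f_0}\Pi(\mathcal A_n^c\mid Y)\to0$. The posterior therefore concentrates on those $f\in\mathcal A_n$ with $\|f-f_0\|_n\le C\bar\epsilon_n$.

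**Derivatives.** On one cell, a polynomial $p$ of degree $d$ satisfies the Markov and Nikolskii inequalities

$$
\|p'\|_{L^2}\le CA_nd^2\|p\|_{L^2},\qquad\sup|p|^2\le CA_nd^2\|p\|_{L^2}^2.
$$

Since $A_nd^2=o(n)$, the Riemann sum of $p^2$ over the design points differs from its integral by a relative error $o(1)$. Apply these facts to the piecewise Taylor approximation of $f-g$. For $f\in\mathcal A_n$ and $0\le j<\beta$, they give

$$
\|(f-g)^{(j)}\|_2\le C(A_nd^2)^j\big(\|f-g\|_n+n^{-1}\big).
$$

When $\|f-f_0\|_n\le C\bar\epsilon_n$, the right side is at most $Ct^{\beta-j}(\log n)^{5+9j}$. Combining this with (23) completes the proof. ∎
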